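\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MS}{\Delta_{g,p}}

\title[Cores of tropical $p$-covers]{Cores of tropical unramified $p$-covers and the topology of their moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of El Maazouz, Helminck, R\"ohrle, Souza and Yun on contractible loci in the moduli space of unramified $\Z/p$-covers of tropical curves. Every cover has a canonical core, and shrinking the core contracts the weight, loop and bridge loci by a single argument. The same elementary homotopy handles the sparsely connected locus. We also reprove that the moduli space is simply connected and recover its homotopy type in genus $2$.
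\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Chan, Galatius and Payne \cite{CGP21} showed that the top-weight cohomology of $\mathcal M_g$ can be read off from the space $\Delta_g$ of stable tropical curves of genus $g$ and volume one. The moduli space $\mathcal M_{g,\Z/p}$ of \'etale cyclic covers of prime degree $p$ has a tropical counterpart as well, the space $\MS$ of tropical unramified $p$-covers. It was introduced by El Maazouz, Helminck, R\"ohrle, Souza and Yun \cite{EHRSY} with the same application in mind. Their main theorem provides five large contractible subcomplexes of $\MS$. The purpose of this article is to give a simpler proof of it.

\subsection{Results}
Fix $g\ge 2$ and a prime $p$, and write covers as $\pi\colon\widetilde\Gamma\to\Gamma$. The loci are the following.
\begin{enumerate}
\item The \emph{weight locus} $\MS^{w}$ consists of the covers with a vertex $v\in\Gamma$ of weight $g(v)\ge1$ whose preimages have total weight at least $p$.
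\item The \emph{loop or weight locus} $\MS^{lw}$ arises from $\MS^w$ by adding the covers in which some loop lifts to $p$ loops.
\item The \emph{bridge locus} $\MS^{br}$ arises from $\MS^{lw}$ by adding the covers in which some bridge lifts to $p$ bridges.
\item The \emph{sparsely connected locus} $\MS^{scon}$ arises from $\MS^{br}$ by adding the covers in which, for some edge $e$, a component of $\Gamma\setminus e$ has disconnected preimage.
\item The \emph{parallel edge locus} $\MS^{par}$ arises from $\MS^{scon}$ by adding the covers with two parallel edges, each having $p$ preimages, such that all lifts of the cycle they form are simple closed cycles.
\end{enumerate}
In (2)--(5) one takes the closure. The inequality in (1) is printed as $g(v)\ge0$ in \cite{EHRSY}. The proofs there require $g(v)\ge 1$, and Remark~\ref{rem:typo} shows that the theorem would be false otherwise.

\begin{maintheorem}[\cite{EHRSY}]\label{thm:A}
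The loci $\MS^w$, $\MS^{lw}$ and $\MS^{br}$ are contractible. If $p$ is odd, then so are $\MS^{scon}$ and $\MS^{par}$.
\end{maintheorem}

The proof is in Section~\ref{sec:loci}. Removing from a cover all trivially covered pendant pieces, including superfluous vertex weight, leaves a canonical \emph{core}. We shorten the edges of the core and use the freed length to push the pendant pieces away from it. This contracts each of the first three loci. For the fourth we use the same homotopy, together with a short computation in $H^1(\Gamma;\Z/p)$.

The two other theorems of \cite{EHRSY} are deduced in Sections~\ref{sec:pi1} and~\ref{sec:genus2}.

\begin{maintheorem}[\cite{EHRSY}]\label{thm:B}
The space $\MS$ is simply connected.
\end{maintheorem}

\begin{maintheorem}[\cite{EHRSY}]\label{thm:C}
The spaces $\Delta_{2,2}$ and $\Delta_{2,3}$ are contractible and have $7$ and $9$ maximal cells. For $p\ge5$, the space $\Delta_{2,p}$ has $(4p^2+9p-13)/6$ maximal cells and is homotopy equivalent to a wedge of
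\[
\frac{(p-1)(p-5)}{6}+\frac{(p-3)^2}{4}
\]
two-dimensional spheres.
\end{maintheorem}

\subsection{Related work}
The only earlier proof of Theorem~\ref{thm:A} that we know is the original one. It applies the contractibility criterion of \cite[Section~4]{CGP22} to bridges of type $1,2,\dots,g-1$ in turn, and then to spiral edges. Each application needs canonical maximal stable uncontractions, which are found by analysing several kinds of articulation points. We use neither the criterion nor maximal uncontractions, and we do not sort bridges or spirals by type.

The homotopy in Lemma~\ref{lem:retract} and the filtration by the number of core edges are modelled on the treatment of the repeated marking locus in \cite[Section~8]{CGP16}. The core used there contains all cycles and weights. Ours discards the trivially covered pendant ones, and it is unique because $\widetilde\Gamma$ is connected. Spiral edges and pendant pieces with trivial preimage come from \cite{EHRSY}, and Lemma~\ref{lem:seams}(2) is a cohomological form of the uniqueness of spiral uncontractions proved there. The vertices involved are balancing vertices in the sense of Zaslavsky \cite{Zas}.

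The passage from $\MS^{scon}$ to $\MS^{par}$ and the reduction of Theorem~\ref{thm:B} to the $1$-skeleton follow \cite{EHRSY}. Both go back to Allcock, Corey and Payne \cite{ACP}.

\section{The moduli space of tropical $p$-covers}

We recall the objects of \cite[Section~2]{EHRSY} in terms of data on the target graph, and then prove a retraction lemma.

\subsection{Covers of weighted graphs}
A \emph{weighted graph} is a finite connected graph $\Gamma$ with vertex weights $g(v)\in\Z_{\ge0}$. Its genus is $b_1(\Gamma)+\sum_v g(v)$. It is \emph{stable} if $2g(v)-2+|T_v|>0$ for all $v$, where $T_v$ is the set of half-edges at $v$.

A \emph{$p$-cover} $\pi\colon\widetilde\Gamma\to\Gamma$ is the quotient map for an action of $\Z/p$ on a weighted graph, with the following extra structure. Call a vertex or edge of $\Gamma$ \emph{free} if it has $p$ preimages and \emph{dilated} if it has one. The cover comes with a $\Z/p$-valued flow $\varphi$ on $\Gamma$, balanced at every vertex, which is nonzero exactly on the dilated edges. The preimages of a free vertex $v$ have weight $g(v)$. The preimage of a dilated vertex $v$ with $d$ dilated half-edges has the weight dictated by Riemann--Hurwitz,
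\begin{equation}\label{eq:RH}
p\,(g(v)-1)+1+d\,(p-1)/2 .
\end{equation}

Let $D$ be the set of dilated vertices. The cover is \emph{free} if $D=\emptyset$. Over the subgraph $\Gamma-D$ induced on the free vertices, $\pi$ is a covering space with monodromy class $\alpha\in H^1(\Gamma-D;\Z/p)$. The value of $\alpha$ on a closed walk is its \emph{gain}; walks that meet $D$ have no gain. An edge with an end in $D$ has only one possible equivariant lift. Hence $\pi$ is determined by $(\Gamma,D,\varphi,\alpha)$, and an isomorphism of targets lifts exactly when it preserves these data (compare \cite{LUZ}). Conversely, such data, with $\varphi$ supported on edges with both ends in $D$, define a cover if and only if
\begin{itemize}
\item[(C1)] every dilated vertex has positive weight or meets a dilated edge, and
\item[(C2)] there is a dilated vertex or a cycle of nonzero gain.
\end{itemize}
Indeed, balancing gives $d\neq1$, so (C1) says that \eqref{eq:RH} is nonnegative, while (C2) says that $\widetilde\Gamma$ is connected. In the same way, a connected subgraph has disconnected preimage if and only if it contains no dilated vertex and no cycle of nonzero gain. We call such a subgraph \emph{trivial}.

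Contracting an edge $e$ and its preimages gives a cover $\pi/e$ of the same genus. The image of $e$ is dilated exactly when $e$ has a dilated end or is a loop of nonzero gain. The remaining flows and gains are unchanged. A cover is \emph{stable} if $\Gamma$ is stable, and then so is $\widetilde\Gamma$. Unstable covers are allowed in auxiliary constructions.

\subsection{The space $\MS$ as a symmetric $\Delta$-complex}
For a stable cover $\pi$ whose target has genus $g$ and at least one edge, let $\sigma(\pi)$ be the simplex of functions $\ell\colon E(\Gamma)\to\mathbb R_{\ge0}$ with sum $1$. The space $\MS$ is glued from these simplices along isomorphisms of covers and by identifying the face $\ell(e)=0$ with $\sigma(\pi/e)$. A subcomplex is thus a collection of covers closed under isomorphism and contraction.

A free bivalent vertex of weight $0$ can be erased by merging its two edges and adding their lengths. Combinatorially this is the contraction of one of them. So a cover that is stable except for such vertices still gives a continuous map from its simplex to $\MS$. We say that it lies in a subcomplex if it does so after erasing them.

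\begin{definition}
An \emph{expansion} of $\pi$ is a cover $\pi^+$, stable except for free bivalent vertices of weight $0$, with a nonempty set $N$ of \emph{new} edges and an identification $\pi^+/N=\pi$.
\end{definition}

\begin{lemma}\label{lem:retract}
Let $A\subseteq L$ be subcomplexes of $\MS$. Suppose that each cover $\pi$ in $L\setminus A$ is equipped with a nonempty set $R(\pi)$ of edges and an expansion $\pi^+$ lying in $L$, such that:
\begin{itemize}
\item[(R1)] isomorphisms preserve $R$ and extend to the expansions;
\item[(R2)] for $e\in R(\pi)$, the cover $\pi^+/e$ lies in $A$;
\item[(R3)] for every other edge $e$ of $\pi$, the cover $\pi/e$ lies in $L\setminus A$, with $R(\pi/e)=R(\pi)$ and $(\pi/e)^+=\pi^+/e$.
\end{itemize}
Then $L$ deformation retracts onto $A$.
\end{lemma}

\begin{proof}
For $\pi$ in $L\setminus A$ and $\ell\in\sigma(\pi)$, let $m$ be the minimum of $\ell$ on $R=R(\pi)$. For $t\in[0,1]$, let $h_t(\pi,\ell)$ be $\pi^+$ with the lengths
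\[
\ell(e)-tm\ \text{ on } R,\qquad tm\,|R|/|N|\ \text{ on } N,\qquad \ell(e)\ \text{ elsewhere}.
\]
This is continuous on $\sigma(\pi)\times[0,1]$. On $A$ let $h_t$ be the identity.

These formulas respect isomorphisms by (R1). They also respect faces. If $m=0$, the point lies in $A$ by (R2) and does not move. If $m>0$, the edges of length zero lie outside $R$, and by (R3) contracting them first gives the same result. So $h_t$ is a homotopy on $L$ with $h_0=\mathrm{id}$, and $h_1(L)\subseteq A$ by (R2).
\end{proof}

Our proofs of the three theorems use two outside results, both from \cite{ACP}.
\begin{itemize}
\item[(F1)] If a finite subgroup $G<O(n)$ contains a reflection, then $S^{n-1}/G$ is contractible \cite[Proposition~5.1]{ACP}.
\item[(F2)] The fundamental group of a finite symmetric $\Delta$-complex, such as $\MS$, is generated by loops in the $1$-skeleton \cite[Theorem~3.1]{ACP}.
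\end{itemize}
The cell of $\pi$ is attached as a cone over $\partial\sigma(\pi)/\operatorname{Aut}(\pi)$. So (F1) shows that attaching it preserves the homotopy type whenever an automorphism of $\pi$ acts on the edges as a transposition.

\section{Contractible loci}\label{sec:loci}

\subsection{The core of a cover}

\begin{definition}
Let $C$ be a cover, $v$ a vertex of its target, and $S$ a weighted graph with a root vertex. To \emph{graft} $S$ at $v$, identify the root with $v$ and add their weights. All other vertices and all edges of $S$ are declared free, and $\alpha$ is extended by zero on the cycles of $S$. A cover is \emph{bare} if it arises by grafting only when $S$ is a point of weight~$0$.
\end{definition}

Grafting commutes with contracting an edge of $C$ or of $S$. By (C1), the weights of a bare cover are $1$ at dilated vertices that meet no dilated edge, and $0$ elsewhere.

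A \emph{branch} at $v$ is a connected component $K$ of the topological space $\Gamma\setminus\{v\}$. It is a \emph{tail} if it contains no dilated vertex or edge and $K\cup\{v\}$ contains no cycle of nonzero gain. In that case $K\cup\{v\}$ is grafted onto the rest, so a bare cover has no tails. Conversely, each branch of a grafted graph at its root is a tail.

\begin{lemma}\label{lem:core}
Every cover $\pi$ arises in a unique way from a bare cover $C$, its \emph{core}, by grafting a rooted graph $S_v$ at each vertex $v$ of $C$.
\end{lemma}

\begin{proof}
For existence, undo graftings as long as possible. A graph grafted at a vertex of $S_v$ can be absorbed into $S_v$.

Let $(C,S_v)$ and $(C',S'_w)$ be two decompositions, and suppose that an edge $e$ of $C$ lies in some $S'_w$. The branch $K$ of $\Gamma$ at $w$ that contains $e$ is a tail. If $w\notin C$, then $C\subseteq K$, contradicting (C2) for $C$. If $w\in C$, then the branch of $C$ at $w$ that contains $e$ is a tail of $C$, although $C$ is bare. By symmetry, $C$ and $C'$ have the same edges. They also have the same vertices: if there are no edges, both consist of the only dilated vertex of $\pi$. The weights of a bare cover are forced, so $C=C'$. Finally, $S_v$ is the component of $\Gamma\setminus E(C)$ at $v$, carrying the remaining weight.
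\end{proof}

Since grafting commutes with contraction, uniqueness has the following consequence.
\begin{itemize}
\item[$(*)$] Contracting an edge $e$ of $S_v$ preserves the core and replaces $S_v$ by $S_v/e$. Contracting an edge $e$ of $C$ replaces the core by that of $C/e$, which has fewer edges.
\end{itemize}

Now let $\pi$ be stable. Then each $S_v$ is a point of weight $0$ or has positive genus. If $\pi$ is not bare, define $\pi^+$ by inserting a new edge between $v\in C$ and the root of $S_v$, for every $S_v$ of positive genus. Thus $\pi^+$ is again obtained from $C$ by grafting. It is an expansion: by (C1) and (C2) for $C$, an end of a new edge is either stable or a free bivalent vertex of weight $0$.

\subsection{The weight, loop and bridge loci}

\begin{proposition}\label{prop:three}
The loci $\MS^w$, $\MS^{lw}$ and $\MS^{br}$ are contractible.
\end{proposition}

We first restate their definitions.

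\begin{lemma}\label{lem:loci}
A cover in $\MS$ lies in $\MS^w$ if and only if it arises by grafting a point of weight $1$. It lies in $\MS^{lw}$ if and only if it arises by grafting such a point or a loop. It lies in $\MS^{br}$ if and only if it is not bare.
\end{lemma}

\begin{proof}
The three conditions are closed under contraction, which commutes with grafting and preserves the genus of the grafted graph. By \eqref{eq:RH}, a vertex $v$ is as in the definition of $\MS^w$ exactly when $g(v)\ge1$ and (C1) survives lowering $g(v)$ by one. A loop lifts to $p$ loops exactly when it is grafted. A bridge lifts to $p$ bridges exactly when one of its sides is trivial, and then the cover has a tail. Conversely, a cover $\pi$ that is not bare is a contraction of $\pi^+$, which has such a bridge.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Let $L$ be one of the three loci. For $\pi$ in $L$, the expansion $\pi^+$ is defined by Lemma~\ref{lem:loci}. It lies in $L$, because a grafted weight or loop belongs to some $S_v$ and is still grafted in $\pi^+$.

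Let $L_k\subseteq L$ consist of the covers whose core has at most $k$ edges. It is a subcomplex by $(*)$. For $k\ge1$ and $\pi$ in $L_k\setminus L_{k-1}$, let $R(\pi)$ be the set of core edges. Then (R1) holds by Lemma~\ref{lem:core}, and (R2) and (R3) hold by $(*)$. So $L_k$ deformation retracts onto $L_{k-1}$, and hence $L$ deformation retracts onto $L_0$.

For $\pi$ in $L_0$, the core is a dilated vertex of weight $1$ and $\pi^+$ has one new edge. Give this edge length $t$ and multiply all other lengths by $1-t$. By $(*)$ this defines a homotopy on $L_0$. It ends at a single point of $\MS^w$, the bridge between a dilated vertex of weight $1$ and a free vertex of weight $g-1$.
\end{proof}

\subsection{The sparsely connected locus}

\begin{proposition}\label{prop:scon}
If $p$ is odd, then $\MS^{scon}$ deformation retracts onto $\MS^{br}$.
\end{proposition}

Consider a free cover, so that $0\ne\alpha\in H^1(\Gamma;\Z/p)$. For $H\subseteq T_v$, let $[H]\in H^1(\Gamma;\Z/p)$ count the departures from $v$ through $H$ minus the arrivals through $H$. Thus $[H]$ vanishes on cycles avoiding $v$, and takes the value $1_H(h)-1_H(h')$ on a simple cycle that leaves $v$ through $h$ and returns through $h'$.

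\begin{definition}
A \emph{seam} at $v$ is a set $H\subseteq T_v$ with $\alpha=a[H]$ for some $a\in\Z/p$. An edge $e=\{h,h'\}$ of a free cover is \emph{spiral} if $\{h\}$, or equivalently $\{h'\}$, is a seam.
\end{definition}

The complement of a seam in $T_v$ is a seam, with $a$ replaced by $-a$. We need three further observations.
\begin{itemize}
\item[(S1)] An edge $e$ is spiral if and only if $\Gamma\setminus e$ is connected and trivial. This persists when another edge is contracted.
\item[(S2)] Contracting a non-loop edge $e$ of a free cover identifies the cohomology groups, the classes $\alpha$, and the classes $[H]$ for $H$ containing no half-edge of $e$. Such an $H$ is a seam of $\pi$ if and only if it is a seam of $\pi/e$.
\item[(S3)] Let $H$ be a seam at $v$. A branch $K$ at $v$ is a tail if and only if its half-edges at $v$ lie all in $H$ or all outside $H$. Indeed, any two of them lie on a simple cycle in $K\cup\{v\}$.
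\end{itemize}

\begin{lemma}\label{lem:seams}
Let $p$ be odd and let $\pi$ lie in $\MS^{scon}\setminus\MS^{br}$.
\begin{enumerate}
\item The cover $\pi$ is free, its weights vanish, and it has a seam.
\item Two seams at the same vertex are equal or complementary.
\item A spiral edge $e$ of $\pi$ is not a loop, and $\pi/e$ lies in $\MS^{scon}\setminus\MS^{br}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:loci}, $\pi$ is bare.

(1) Covers having a bridge with a trivial side lie in $\MS^{br}$. So $\pi$ is a contraction of a cover $\rho$ with a spiral edge $e$, and by (S1) we may assume that $\pi=\rho$ or $\pi=\rho/e$. In the second case $e$ is not a loop, since otherwise $\pi$ would arise by grafting all its edges onto a dilated vertex. Hence $\pi$ is free, and its weights vanish because it is bare. If $h\in T_v$ is a half-edge of $e$, then $T_v\setminus\{h\}$ is a seam of $\rho$, and of $\pi$ by (S2).

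(2) Let $\alpha=a[H]=b[H']$ with $H,H'\subseteq T_v$. By (S3), every branch at $v$ has half-edges $h\in H$ and $h'\in T_v\setminus H$. For each such pair, a simple cycle through $h$ and $h'$ gives
\[
a=b\,\bigl(1_{H'}(h)-1_{H'}(h')\bigr).
\]
Hence $b=\pm a$, and after replacing $H'$ by its complement if necessary, $b=a$. Since $a\ne0$ and $p$ is odd, the equation now forces $h\in H'$ and $h'\notin H'$. Every half-edge at $v$ belongs to such a pair, so $H=H'$.

(3) All valences are at least $3$, so by (2) a vertex carries at most one seam of size one. Thus $e=\{h,h'\}$ has distinct ends $v,v'$, and $\pi/e$ is free with all weights zero. It remains to see that $\pi/e$ has no tail. A tail at a vertex other than the image of $e$ pulls back to a tail of $\pi$. A tail at the image of $e$ is attached only to $v$ or only to $v'$, by (S3) for the seam $T_v\setminus\{h\}$ of $\pi/e$. So it too is a tail of $\pi$, which is impossible.
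\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scon}]
For $\pi$ in $\MS^{scon}\setminus\MS^{br}$, let $R(\pi)$ be the set of non-spiral edges. It is nonempty, as at most one half-edge at each vertex belongs to a spiral edge. Define $\pi^+$ as follows. For every vertex $v$ and every seam $H\subseteq T_v$ with $|H|\ge2$, move $H$ to a new free vertex of weight $0$, joined to $v$ by a new edge. Transport $\alpha$ as in (S2). By Lemma~\ref{lem:seams} these seams are disjoint and there is at least one, so $\pi^+$ is an expansion. The new edges are spiral, since at a new vertex the complement of $H$ is a single half-edge. In particular $\pi^+$ lies in $\MS^{scon}$.

Let $L_k$ be the union of $\MS^{br}$ and the covers with $|R(\pi)|\le k$. By (S1) it is a subcomplex. We apply Lemma~\ref{lem:retract} to $L_{k-1}\subseteq L_k$. By (S2), the non-spiral edges of $\pi^+$ are those of $\pi$. Hence $\pi^+$ lies in $L_k$, and (R2) follows from (S1). No choices were made, which gives (R1).

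For (R3), let $e=\{h,h'\}$ be a spiral edge of $\pi$ with ends $v,v'$. Lemma~\ref{lem:seams} applies to both $\pi$ and $\pi/e$. It shows that $T_v\setminus\{h\}$ and $T_{v'}\setminus\{h'\}$ are the only seams of size at least two at $v$ and $v'$, and that they are the only seams at the image of $e$. By (S2), the seams at all other vertices are unchanged. Therefore $R(\pi/e)=R(\pi)$ and $(\pi/e)^+=\pi^+/e$.

So $L_k$ deformation retracts onto $L_{k-1}$ for all $k\ge1$, and $L_0=\MS^{br}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
By Propositions~\ref{prop:three} and~\ref{prop:scon}, it suffices to show that $\MS^{scon}\hookrightarrow\MS^{par}$ is a homotopy equivalence.

Call two distinct free edges $e_1,e_2$, possibly loops, \emph{twins} if they can be oriented with the same initial vertex and the same terminal vertex so that the closed walk $e_1e_2^{-1}$ meets $D$ or has gain zero. The two edges in the definition of $\MS^{par}$ are twins. Twins remain twins when a third edge is contracted, and contracting one twin turns the other into a grafted loop. So every cover in $\MS^{par}\setminus\MS^{scon}$ has twins. Exchanging them is an automorphism that acts on the edges as a transposition. By (F1), attaching these cells in order of dimension preserves the homotopy type. \qed

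\begin{remark}\label{rem:typo}
Suppose that vertices of weight $0$ were admitted in the definition of $\MS^w$, and take $g=3$ and $p=7$. By \eqref{eq:RH}, this adds the covers having a vertex of weight $0$ with at least five dilated half-edges. These are the fully dilated covers of the rose with three loops and of the theta graph with one loop attached. They are bare and have no free edges, so none lies in $\Delta_{3,7}^{par}$.

Only cells without odd automorphisms contribute to the Euler characteristic \cite[Section~3]{CGP21}. For the rose there is one such $2$-cell, with flows $\pm1,\pm2,\pm3$. For the other graph there are six such $3$-cells: the flows leaving the trivalent vertex are $\{1,2,4\}$ or $\{3,5,6\}$, and the loop has three possible flows up to sign. Each of the five enlarged loci would therefore have Euler characteristic $1+1-6\neq1$.
\end{remark}

\section{The moduli space $\MS$ is simply connected}\label{sec:pi1}

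\begin{proof}[Proof of Theorem~\ref{thm:B}]
The case $g=2$ is contained in Theorem~\ref{thm:C}. Let $g\ge3$, and let $\pi$ be a cover outside $\MS^{lw}$ with at most two edges. By Lemma~\ref{lem:loci}, a vertex of positive weight is dilated, has weight $1$, and meets only free edges. Hence
\[
3\le g=|E(\Gamma)|-|V(\Gamma)|+1+\sum_v g(v)\le |E(\Gamma)|+1\le 3 .
\]
So there are two edges, and every vertex is of this kind. A loop would be grafted, so $\Gamma$ is a path or a cycle of length two. In both cases an automorphism of $\pi$ exchanges the edges, and the cell of $\pi$ is a segment attached at one end only. The union of $\MS^{lw}$ and the $1$-skeleton is therefore contractible. Thus $\MS$ is connected, and it is simply connected by (F2).
\end{proof}

\section{Homotopy type in genus $2$}\label{sec:genus2}

Put $n=\lfloor p/2\rfloor$, the number of nonzero elements of $\Z/p$ up to sign. The maximal cells of $\Delta_{2,p}$ are the covers of the dumbbell and of the theta graph. Indeed, any other cover is a contraction of a dumbbell cover, as one sees by replacing each unit of weight with a loop and separating the two loops by a bridge. We treat the two graphs in turn.

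\begin{lemma}\label{lem:dumbbell}
There are $2n^2+3n$ covers of the dumbbell. The subcomplex $Y$ that they generate is homotopy equivalent to a wedge of $(n-1)^2$ two-dimensional spheres.
\end{lemma}

\begin{proof}
A flow vanishes on a bridge. So by (C1), each loop of a dumbbell is dilated with flow $\pm i\neq0$, or sits at a free vertex and has gain $\pm j\ne0$, or is trivial. Write $I$ and $J$ for the first two families of loop types, each of size $n$. A cover is an unordered pair of types, not both trivial. This gives $\binom{2n+2}{2}-1=2n^2+3n$ covers.

Covers of the theta graph are bare, so $Y$ contains $\Delta_{2,p}^{br}$. The remaining cells of $Y$ are its bare covers:
\begin{itemize}
\item the bridge $P$ between two dilated vertices of weight $1$;
\item for $k\in I\sqcup J$, the cover $Q_k$ in which a bridge joins a loop of type $k$ to a dilated vertex of weight $1$;
\item the dumbbells $D_{kk'}$ with $k,k'\in I\sqcup J$;
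\item the figure eights $E_{kk'}$ with $k,k'$ both in $I$ or both in $J$.
\end{itemize}
The only triangle of $Y$ with face $E_{kk'}$ is $D_{kk'}$. We collapse these two cells by shortening both loops equally and lengthening the bridge until a loop disappears. This respects the symmetry when $k=k'$.

Outside $\Delta_{2,p}^{br}$ there remain $P$, the edges $Q_k$, and the triangles $D_{ij}$ with $(i,j)\in I\times J$. Such a triangle has sides $Q_i$ and $Q_j$ meeting in $P$, and its third side lies in $\Delta_{2,p}^{br}$. These cells form a cone over the complete bipartite graph $K_{n,n}$, attached along its base to the contractible complex $\Delta_{2,p}^{br}$. So $Y$ is homotopy equivalent to the suspension of $K_{n,n}$, and $b_1(K_{n,n})=(n-1)^2$.
\end{proof}

\begin{lemma}\label{lem:theta}
The theta graph has $2$ covers for $p=2$, and $4$ covers for $p=3$. For $p\ge5$ it has $2(p-1)+(p-1)(p-5)/6$ covers, of which $(p-1)(p-5)/6$ have no automorphism that moves an edge. In all other cases some automorphism acts on the edges as a transposition.
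\end{lemma}

\begin{proof}
The automorphism group of the graph is $G=\mathfrak S_3\times\{\pm1\}$. Let $V$ be the set of nonzero $(x,y,z)\in(\Z/p)^3$ with $x+y+z=0$. By (C1), either both vertices are dilated and the cover is given by a flow in $V$, or the cover is free. A free cover is given by a nonzero class $(a,b,c)$ in $(\Z/p)^3/\langle(1,1,1)\rangle$, which we identify with $(b-c,c-a,a-b)\in V$. This bijection twists the action of $\mathfrak S_3$ by the sign character, which affects neither the $G$-orbits nor the images of the stabilizers in $\mathfrak S_3$. So each $G$-orbit in $V$ accounts for two covers.

The vectors $(x,-x,0)$ and $(x,x,-2x)$ are fixed by a transposition up to sign. For $p=2$ and $p=3$ they represent all orbits, of which there are one and two, respectively. For $p\ge5$ they represent $p-1$ orbits with $6(p-1)$ elements in total. The other $(p-1)(p-5)$ vectors have three distinct nonzero entries. Such a set of entries is not invariant under negation, so these vectors have trivial stabilizer and form $(p-1)(p-5)/12$ orbits.
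\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Adding the counts in Lemmas~\ref{lem:dumbbell} and~\ref{lem:theta} gives $7$, $9$ and $(4p^2+9p-13)/6$ maximal cells for $p=2$, $p=3$ and $p\ge5$. The space $\Delta_{2,p}$ arises from $Y$ by attaching the theta cells. By (F1), those with a transposition preserve the homotopy type. Each of the others is an ordinary $2$-cell attached to the simply connected complex $Y$, so it contributes one sphere to the wedge. For $p\le3$ we have $n=1$ and there are no spheres. For $p\ge5$ there are $(p-3)^2/4+(p-1)(p-5)/6$.
\end{proof}

\end{document}
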